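\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oD}{\overline{D}}

\begin{document}
\title{Rigid curves of genus 2 on hyperk\"ahler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curves of genus 2 on a hyperk\"ahler fourfold are expected to be isolated.
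Cao, Oberdieck, and Toda proposed a Yau-Zaslow formula for their number on
fourfolds of $K3^{[2]}$-type and observed that not a single nonsingular rigid
example was known. We prove that a general polarized fourfold of
$K3^{[2]}$-type contains a nonsingular rigid curve of genus 2 in the minimal
class $\beta$ whenever $(\beta,\beta)\geq \frac{11}{2}$, the threshold
predicted by their formula. The first case is the Debarre-Voisin fourfold.
For every polarization type, we also construct exponentially many such curves
in the imprimitive classes $m\beta$ with $m\geq 9$. The curves are obtained by
smoothing trees of rational and elliptic curves in the Hilbert square of an
elliptic $K3$ surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\em fourfold of $K3^{[2]}$-type} is a compact K\"ahler manifold $X$ which
is deformation equivalent to the Hilbert scheme of 2 points on a $K3$ surface.
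The Beauville-Bogomolov form embeds $H^2(X,\BZ)$ in $H_2(X,\BZ)$ with index 2
and extends to a $\BQ$-valued form $(\,,)$ on $H_2(X,\BZ)$.
If $h$ is a polarization, the {\em minimal class} $\beta\in H_2(X,\BZ)$
is the primitive class which is a positive rational multiple of $h$. We have
\[
q=(\beta,\beta)\in\Big\{\,2d-\tfrac12\,,\ 2d\ \Big|\ d\in\BZ_{>0}\Big\}\,.
\]
For each such $q$, the polarized fourfolds $(X,h)$ form an irreducible
quasiprojective moduli space $\CM_q$ of dimension 20, see \cite{Ap,DM,GHS}.
For $q=\frac32$, $2$, and $\frac{11}{2}$, the general member is, respectively,
the variety of lines of a cubic fourfold \cite{BD}, a double EPW sextic
\cite{OG}, and a Debarre-Voisin fourfold \cite{DV}.

Let $Z\subset X$ be a connected nodal curve of arithmetic genus $g$ with
normal bundle $N_Z$. We call $Z$ {\em rigid} if
\[ H^0(Z,N_Z)=0\,, \]
that is, if $Z$ is a reduced isolated point of the Hilbert scheme.
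By Riemann-Roch, $\chi(N_Z)=1-g$. The symplectic form removes one obstruction,
so curves of genus $g$ are expected to move in families of dimension $2-g$.
Genus 2 therefore plays the role for fourfolds which genus 0 plays for $K3$
surfaces.

Rational curves on $K3$ surfaces were constructed by Bogomolov and Mumford
\cite{MM}, and in all multiples of the polarization of a general surface by
Chen \cite{Chen}. Their virtual number in primitive classes is given by the
Yau-Zaslow formula \cite{BL}. For hyperk\"ahler varieties of higher dimension,
rational curves have been studied in \cite{AV,CMP,OSY,Ran} and elliptic curves
in \cite{NO}. On Calabi-Yau threefolds, the construction of rigid curves began
with the work of Clemens and Katz on the quintic \cite{Clemens,Katz}, see also
\cite{Kley,Knutsen}.

In genus 2, Cao, Oberdieck, and Toda \cite{COT} defined a Gopakumar-Vafa
invariant $n_{2,\beta}$ for primitive classes using reduced Gromov-Witten
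theory. Assuming conjectural modular properties of the theory, they
calculated $n_{2,\beta}$ for fourfolds of $K3^{[2]}$-type:
\[
\begin{array}{c|cccccccc}
q & \frac32 & 2 & \frac72 & 4 & \frac{11}{2} & 6 & \frac{15}{2} & 8\\[2pt]
\hline
n_{2,\beta} & 0&0&0&0&3465&7920&153720&321300
\end{array}
\]
These numbers are virtual and do not imply the existence of any nonsingular
or isolated curve. The following problem is raised in the introduction of
\cite{COT}, where it is noted that no example is known on any hyperk\"ahler
fourfold.

\begin{problem}\label{prob}
Construct nonsingular rigid curves of genus 2 on hyperk\"ahler fourfolds,
in particular in the minimal class of a Debarre-Voisin fourfold.
\end{problem}

Our first result solves Problem \ref{prob} for every $q$ starting from the
first nonzero entry of the table.

\begin{thm}\label{main}
Let $q\geq\frac{11}{2}$. A general member of $\CM_q$ contains a nonsingular
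rigid curve of genus 2 in the minimal class $\beta$.
\end{thm}

Our second result concerns imprimitive classes and holds without any
restriction on $q$.

\begin{thm}\label{mult}
Let $q$ be arbitrary, and let $m\geq 9$. A general member of $\CM_q$ contains
at least
\[ \binom{4m-16}{m-8} \]
nonsingular rigid curves of genus 2 in the class $m\beta$.
\end{thm}

In both statements, {\em general} refers to a dense Zariski open subset of
$\CM_q$. Intersecting these subsets over all $m$ gives an analogue of the
theorem of Clemens and Katz.

\begin{cor}
A very general polarized fourfold of $K3^{[2]}$-type, of any polarization
type, contains infinitely many nonsingular rigid curves of genus 2.
\end{cor}

We do not prove that the invariants $n_{2,\beta}$ are enumerative. What remains
open is discussed in Section \ref{future}.

The strategy of smoothing a reducible curve by lowering the Picard rank is
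due to Bogomolov and Mumford. Rigid trees of rational curves were used on $K3$
surfaces in \cite{BHT,LL}. The deformation argument is Ran's \cite{Ran}, and
exceptional rational tails were attached to curves in Hilbert schemes in
\cite{CMP}. The main new ingredient is the rigid genus 2 configuration of
Proposition \ref{core}: a line in a Lagrangian plane with two elliptic tails.
For Theorem \ref{mult}, we also require arbitrarily long {\em embedded} chains
of rational curves. These are generated by a translation of infinite order on
an elliptic fiber.

\section{Deformations of nodal curves}\label{defs}

\subsection{Nodes}
Let $X$ be a fourfold of $K3^{[2]}$-type with symplectic form $\sigma$.
Two curves $Z_1,Z_2\subset X$ {\em meet symplectically} at $p$ if both are
nonsingular at $p$ and
\[ \sigma(T_pZ_1,T_pZ_2)\neq 0\,. \]
The point $p$ is then a node of $Z_1\cup Z_2$.

In reduced Gromov-Witten theory, each noncontracted part of a broken curve
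carries its own cosection \cite{KL,MPT}. We will use the following elementary
consequence of the same principle: a disconnecting node at which the branches
meet symplectically cannot be smoothed in $X$ to first order.

\begin{lemma}\label{node}
Let $Z=Z_1\cup Z_2\subset X$ be a nodal curve, where $Z_1$ is nonsingular and
meets $Z_2$ at a single point $p$, symplectically. Every $s\in H^0(N_Z)$
restricts to sections
\[ s_1\in H^0(N_{Z_1})\,,\qquad s_2\in H^0(N_{Z_2}) \]
which have the same image in $T_pX/T_pZ$. If $s_1$ and $s_2$ vanish, then so
does $s$.
\end{lemma}

\begin{proof}
The sections $s_i$ are defined on $Z_i\setminus\{p\}$, where $N_Z=N_{Z_i}$,
and they determine $s$. Choose coordinates $u,v,x,y$ at $p$ in which $Z_1$ is
the $u$-axis and $Z_2$ is the $v$-axis. We view $s$ as a homomorphism from the
ideal $(uv,x,y)$ to $\CO_Z$. Then,
\[
s_1=\frac{s(uv)}{u}\,\partial_v+s(x)\,\partial_x+s(y)\,\partial_y\,,\qquad
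s_2=\frac{s(uv)}{v}\,\partial_u+s(x)\,\partial_x+s(y)\,\partial_y\,.
\]
The restriction of $\sigma(s_1,-)$ to $T_{Z_1}$ is a well-defined meromorphic
1-form on $Z_1$, regular away from $p$, with residue
\[ s(uv)(p)\cdot\sigma_p(\partial_v,\partial_u) \]
at $p$. By the residue theorem, $s(uv)$ vanishes at $p$. Both $s_i$ are
therefore regular at $p$, and both have image
$s(x)\partial_x+s(y)\partial_y$ in $T_pX/T_pZ$.
\end{proof}

\subsection{Rulings}
A {\em ruling} is a nonsingular rational curve $Q\subset X$ with
\[ N_Q\cong\CO\oplus\CO\oplus\CO(-2)\,. \]
For $s\in H^0(N_Q)$, the 1-form $\sigma(s,-)$ on $Q\cong\p^1$ vanishes. Hence,
evaluation at any $p\in Q$ is an isomorphism
\begin{equation}\label{ev}
H^0(N_Q)\xrightarrow{\ \sim\ }(T_pQ)^\perp/T_pQ\,.
\end{equation}
Suppose a locally closed nonsingular hypersurface $Y\subset X$ is a
$\p^1$-bundle with fiber $Q$. Then $N_Q$ has degree $-2$ and contains the
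trivial subbundle $N_{Q/Y}$. So $Q$ is a ruling, and $T_pY=(T_pQ)^\perp$.
A curve transverse to $Y$ at $p$ meets $Q$ symplectically.

\begin{lemma}\label{tail}
Let $Z\subset X$ be a rigid nodal curve. Let $Q$ be a ruling which meets $Z$
at a single point $p$, symplectically. Then, $Z\cup Q$ is rigid.
\end{lemma}

\begin{proof}
By Lemma \ref{node}, a section of $N_{Z\cup Q}$ restricts to a section of
$N_Z$, which vanishes, and to a section $s_Q$ of $N_Q$ whose value at $p$ lies
in the image of $T_pZ$. Since $T_pZ\not\subset(T_pQ)^\perp$, we conclude
$s_Q=0$ from \eqref{ev}.
\end{proof}

\subsection{Deformations of $X$}
Let $\Def(X)$ be the nonsingular base of the Kuranishi family $\{X_b\}$. For a
nonzero curve class $\gamma\in H_2(X,\BZ)$, let
\[ \Def(X,\gamma)=\Big\{\,b\ \Big|\ \int_\gamma\sigma_b=0\,\Big\}\subset\Def(X) \]
be the locus where $\gamma$ is of Hodge type. By the local Torelli theorem,
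$\Def(X,\gamma)$ is a nonsingular hypersurface with tangent space
$\gamma^\perp\subset H^{1,1}(X)$. All of these spaces are understood as germs.

\begin{lemma}[Ran \cite{Ran}]\label{ran}
Let $Z\subset X$ be a nodal curve of class $\gamma$ with $h^1(N_Z)=1$. The
relative Douady space of the Kuranishi family at $Z$, with its reduced
structure, is isomorphic over $\Def(X)$ to the germ
\[ H^0(N_Z)\times\Def(X,\gamma)\,. \]
\end{lemma}

\begin{proof}
Since $Z$ is a local complete intersection, the relative tangent space is
$H^0(N_Z)$, and the obstructions lie in $H^1(N_Z)$. The Douady space is thus a
subspace of $H^0(N_Z)\times\Def(X)$ of codimension at most 1. Its support is
contained in the nonsingular hypersurface $H^0(N_Z)\times\Def(X,\gamma)$, so
the two coincide.
\end{proof}

Lemma \ref{ran} applies to rulings and, since $\chi(N_Z)=1-g$, to rigid curves
of arithmetic genus 2.

A {\em tree} is a connected nodal curve all of whose nodes are disconnecting.
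A node cuts a tree into two subcurves, the {\em sides} of the node.

\begin{prop}\label{smooth}
Let $\beta\in H_2(X,\BZ)$ be primitive with $q=(\beta,\beta)>0$, and let
$m\geq 1$. Suppose $X$ contains $N$ distinct rigid trees of arithmetic genus 2
and class $m\beta$ which satisfy:
\begin{enumerate}
\item[$(\dagger)$] every node has a side whose class is not proportional to
$\beta$.
\end{enumerate}
Then, a general member of $\CM_q$ contains at least $N$ nonsingular rigid
curves of genus 2 in $m$ times the minimal class. Condition $(\dagger)$ is
automatic if $m=1$.
\end{prop}

\begin{proof}
By Lemma \ref{ran}, each tree $Z$ deforms to a curve $Z_b\subset X_b$ for
$b\in\Def(X,\beta)$. For $b$ near the origin, the $N$ curves are nodal, rigid,
and distinct. The period map identifies $\Def(X,\beta)$ with an open subset of
a nonsingular quadric in $\p(\beta^\perp)$, which lies in no hyperplane. So,
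for very general $b$, all Hodge classes in $H_2(X_b,\BQ)$ are proportional to
$\beta$. The sides of a node of $Z_b$ have the same classes as the sides of the
corresponding node of $Z$. Hence, $Z_b$ is nonsingular by $(\dagger)$.

Since $q>0$, the fourfold $X_b$ is projective by Huybrechts' criterion
\cite{Huy}. It has Picard rank 1, and $m\beta$ is effective. Therefore $X_b$
defines a point of $\CM_q$ with minimal class $\beta$. By Lemma \ref{ran}
again, the conclusion holds on an analytic neighborhood of this point.
Nonsingularity and rigidity are open conditions on the relative Hilbert scheme,
so the locus in $\CM_q$ where the conclusion holds is constructible. As
$\CM_q$ is irreducible, the locus contains a dense Zariski open set.

If $m=1$, the volume of a side lies strictly between $0$ and the volume of
$\beta$. Its class is then not proportional to the primitive class $\beta$.
\end{proof}

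\section{Curves in the Hilbert square of an elliptic $K3$ surface}

\subsection{Curve classes}
Let $S$ be a projective $K3$ surface with symplectic form $\sigma_S$, and let
$X=S^{[2]}$. Let $\Delta\subset X$ be the divisor of nonreduced subschemes, a
$\p^1$-bundle over $S$. We denote the fiber over $z\in S$ by $A_z$ and its
class by $A$. There is an orthogonal decomposition
\[
H_2(X,\BZ)=H_2(S,\BZ)\oplus\BZ A\,,\qquad (A,A)=-\tfrac12\,,
\]
where the form on $H_2(S,\BZ)$ is the intersection form. A curve in $X$ which
sweeps out the cycle $\gamma$ in $S$ and has intersection number $2r$ with
$\Delta$ has class $\gamma-rA$.

Near a reduced subscheme $\{x,z\}$, we identify $X$ with $S\times S$ and
$\sigma$ with $\sigma_S\oplus\sigma_S$. If $C\subset S$ is a nonsingular curve,
then $\Delta$ cuts out the reduced diagonal of $C^{[2]}\subset X$. So a base
point free pencil of degree 2 on $C$ defines a curve in $X$ which meets
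$\Delta$ transversally, once for each ramification point.

\subsection{Basic curves}\label{basic}
We will use the following curves. In (iii) and (iv), $F$ is a nonsingular fiber
of a genus 1 fibration of $S$.
\begin{enumerate}
\item[(i)] The curves $A_z$.
\item[(ii)] For a nonsingular rational curve $Q\subset S$ and a point
$z\notin Q$, the curve
\[ Q\langle z\rangle=\big\{\,\{x,z\}\ \big|\ x\in Q\,\big\} \]
of class $[Q]$. The same notation is used when $Q$ is a union of such curves.
\item[(iii)] For $\lambda\in\Pic^2(F)$, the pencil
$|\lambda|\subset F^{[2]}$, of class $[F]-2A$.
\item[(iv)] For $\tau\in\Pic^0(F)$ of order 2, the genus 1 curve
\[ E_\tau=\big\{\,\{x,x+\tau\}\ \big|\ x\in F\,\big\}\cong F/\tau \]
of class $[F]$.
\end{enumerate}
The curves (i)--(iii) are rulings. They are fibers of the $\p^1$-bundles
$\Delta$, $Q\times(S\setminus Q)$, and the relative symmetric square of the
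nonsingular fibers.

\begin{lemma}\label{meet}
The following pairs of curves meet symplectically.
\begin{enumerate}
\item[\emph{(a)}] $Q\langle z\rangle$ and $Q'\langle z\rangle$ at $\{x,z\}$,
if $Q$ and $Q'$ are transverse at $x$.
\item[\emph{(b)}] $Q\langle z\rangle$ and a curve of type \emph{(iii)} or
\emph{(iv)} at $\{x,z\}$, if $Q$ and $F$ are transverse at $x$.
\item[\emph{(c)}] $A_z$ and a base point free pencil of degree 2 on a
nonsingular curve, if $z$ is a ramification point.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), the tangent vectors have the form $(u,0)$ and $(u',*)$, where
$u,u'$ is a basis of $T_xS$. Their pairing is $\sigma_S(u,u')\neq0$. In (c),
the pencil is transverse to $\Delta$.
\end{proof}

\subsection{The core}
Let $\pi:S\to\p^1$ be a genus 1 fibration with fiber class $f$. Let
$R\subset S$ be a nonsingular rational curve with $R\cdot f=2$. The plane
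$R^{[2]}\cong\p^2$ is Lagrangian in $X$ and contains the line
\[ L=\big\{\,R\cap\pi^{-1}(t)\ \big|\ t\in\p^1\,\big\} \]
of class $R-A$. Near a fiber which meets $R$ in two distinct points, $R$ is the
union of two local sections $r_0$ and $r_1$.

\begin{defn}
A nonsingular fiber $F$ of $\pi$ is {\em good} if $F$ meets $R$ in two distinct
points and the line bundle $\CO(2r_1-2r_0)$ is trivial on $F$, but not on the
first order neighborhood of $F$.
\end{defn}

For a good fiber $F$, the class $\tau=r_1-r_0\in\Pic^0(F)$ has order 2. The
curve $E_\tau$ meets $L$ exactly at the point $R\cap F$ of $X$.

\begin{prop}\label{core}
Let $F_1,F_2$ be distinct good fibers with 2-torsion classes $\tau_1,\tau_2$,
and let $E_i=E_{\tau_i}$. Then,
\[ \Gamma=E_1\cup L\cup E_2 \]
is a rigid tree of arithmetic genus 2. Its class $R+2f-A$ is primitive of
square $\frac{11}{2}$.
\end{prop}

We call $\Gamma$ the {\em core}.

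\begin{proof}
The square of the class is $-2+8-\frac12$. Let $F$ be one of the two fibers,
with curve $E=E_\tau$, and let $p=\{r_0,r_1\}$ be the point $E\cap L$. Let $t$
be a local coordinate of $\p^1$ at $\pi(F)$, viewed as a function on $S$.

\vspace{5pt}
\noindent$\bullet$ {\em $E$ and $L$ meet symplectically.}
Define a vector field $v$ near $F$ by $\sigma_S(v,-)=dt$. It restricts to a
holomorphic, hence translation invariant, vector field on $F$. So $T_pE$ is
spanned by $(v,v)$. The line $T_pL$ is spanned by $(u_0,u_1)$, where
$u_j\in T_{r_j}R$ satisfies $dt(u_j)=1$. The pairing of these vectors is
\[ dt(u_0)+dt(u_1)=2\,. \]

\noindent$\bullet$ {\em Sections of $N_L$.}
Since $R^{[2]}$ is Lagrangian, its normal bundle restricts to
$\Omega_{\p^2}|_L=\CO(-1)\oplus\CO(-2)$ on $L$. Therefore,
\[ H^0(N_L)=H^0(N_{L/R^{[2]}})=H^0(L,\CO(1))\,. \]

\noindent$\bullet$ {\em Sections of $N_E$.}
Let $\nu:F\to E$ be the \'etale double cover. We have
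$\nu_*\CO_F=\CO_E\oplus M$ for a nontrivial line bundle $M$ of order 2, and
$T_X|_E=\nu_*(T_S|_F)$. As $T_F$ and $N_{F/S}$ are trivial, we obtain an exact
sequence
\[ 0\to M\to N_E\to\CO_E\oplus M\to0\,, \]
so $h^0(N_E)\leq1$. The class $\tau$ extends to a 2-torsion class $\tau(t)$ on
the nearby fibers. The curves $E_{\tau(t)}$ are disjoint and sweep out a
nonsingular surface $\Sigma$ near $E$. Hence, $H^0(N_E)$ is spanned by a
nowhere vanishing section tangent to $\Sigma$.

\vspace{5pt}
\noindent$\bullet$ {\em $\Sigma$ and $R^{[2]}$ are transverse at $p$.}
The form $dt$ takes the same value on the two components of a vector tangent
to $\Sigma$. A vector tangent to both $\Sigma$ and $R^{[2]}$ is therefore
tangent to $L$. But $L$ is tangent to $\Sigma$ only if
$r_1(t)-r_0(t)=\tau(t)$ holds to first order, which is excluded since $F$ is
good. We conclude
\begin{equation}\label{split}
T_pX/T_p\Gamma\,=\,T_p\Sigma/T_pE\ \oplus\ T_pR^{[2]}/T_pL\,.
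\end{equation}

By two applications of Lemma \ref{node}, a section of $N_\Gamma$ gives sections
$s_1,s_L,s_2$ of the normal bundles of $E_1,L,E_2$ which agree in
\eqref{split} at both nodes. The values of $s_i$ and $s_L$ lie in different
summands, so both vanish. Then $s_1=s_2=0$. Finally, $s_L$ is a section of
$\CO(1)$ with two zeros, so $s_L=0$.
\end{proof}

\subsection{Nodal sextics}\label{sextics}
A plane sextic which is singular at a point $o$ has an equation
\begin{equation}\label{sextic}
\Phi=a_2(t)\,x^4+a_3(t)\,x^3+a_4(t)\,x^2+a_5(t)\,x+a_6(t)\,,
\end{equation}
where $t\in\p^1$ parameterizes the lines through $o$ and $a_j$ is a binary form
of degree $j$. Let $W$ be the 25-dimensional vector space of all such
equations.

Suppose the singularities of $\Phi$ are nodes. Let $S$ be the minimal
resolution of the double plane $w^2=\Phi$. Let $H$ be the pullback of the class
of a line, and let $R$ be the exceptional curve over $o$. Projection from $o$
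defines a genus 1 fibration $\pi$ of the $K3$ surface $S$ with
\[ f=H-R\,,\qquad R\cdot f=2\,. \]
Define a binary form of degree 9 by
\[ \Theta=a_3^3-4a_2a_3a_4+8a_2^2a_5\,. \]
A root $t_0$ of $\Theta$ is {\em good} if it is simple, $a_2(t_0)\neq0$, and
the quartic $\Phi(t_0,x)$ has distinct roots. All other roots are {\em bad}.

\begin{lemma}\label{theta}
The fiber of $\pi$ over a good root of $\Theta$ is good.
\end{lemma}

\begin{proof}
Near $t_0$, we translate $x$ and rescale $w$ to bring the equation to the form
\[ w^2=x^4+bx^2+\kappa x+c\,,\qquad \kappa=\frac{\Theta}{8a_2^3}\,. \]
The sections $r_0$ and $r_1$ are the points at infinity where $w/x^2$ equals
$-1$ and $1$ respectively. The functions $1$ and $w+x^2+\frac b2$ form a basis
of $\pi_*\CO(2r_1)$. The expansion of the second at $r_0$ is
\[ w+x^2+\frac b2=-\frac{\kappa}{2x}+O(x^{-2})\,. \]
Hence, $\CO(2r_1-2r_0)$ is trivial modulo $(t-t_0)^k$ if and only if $\kappa$
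vanishes to order at least $k$ at $t_0$.
\end{proof}

\begin{lemma}\label{codim}
The equations $\Phi\in W$ for which $\Theta$ has fewer than two good roots lie
in a subvariety of codimension at least 2.
\end{lemma}

\begin{proof}
At a bad root $t_0$, one of the following pairs of equations holds:
\begin{enumerate}
\item[(i)] $a_2(t_0)=a_3(t_0)=0$,
\item[(ii)] $\Theta(t_0)=\Theta'(t_0)=0$, with $a_2(t_0)\neq0$,
\item[(iii)] $\Theta(t_0)=\operatorname{disc}\Phi(t_0,x)=0$, with
$a_2(t_0)\neq0$.
\end{enumerate}
Given $a_2,a_3,a_4$, the equations (ii) determine $a_5(t_0)$ and $a_5'(t_0)$.
The equations (iii) determine $a_5(t_0)$ and leave finitely many choices for
$a_6(t_0)$. The values of $a_2,\ldots,a_6$ and $a_5'$ at two distinct points are
linearly independent functions on $W$. So having bad roots at two given points
is a condition of codimension 4, and having two distinct bad roots is a
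condition of codimension at least 2.

If there is at most one bad root and at most one good root, then $\Theta$ has a
root $t_0$ of multiplicity at least 3. For fixed $t_0$, the latter condition
has codimension 3. Indeed, if $a_2(t_0)\neq 0$, then the 2-jet of $a_5$ at $t_0$
is determined. Otherwise (i) holds, and the coefficient of $(t-t_0)^2$ in
$\Theta$ provides a third equation
\[ 4a_2'\,(2a_2'a_5-a_3'a_4)\big|_{t_0}=0\,. \]
Letting $t_0$ vary, we again obtain codimension at least 2.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The surfaces}
We will attach at most two rulings to the core. The square of the resulting
class is controlled by the choice of $S$.

\begin{lemma}\label{Sn}
For every $n\geq0$, there exists an elliptic $K3$ surface $S$ with fiber class
$f$, a section $s$, and a nonsingular rational curve $R$ such that
\[
\Pic(S)=\BZ f\oplus\BZ s\oplus\BZ R\,,\qquad R\cdot f=2\,,\qquad R\cdot s=n\,,
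\]
and $S$ has at least two good fibers.
\end{lemma}

\begin{proof}
The lattice with basis $f,s,R$ and the required intersection numbers is
isomorphic to $U\oplus\langle-4n-10\rangle$, where $f^\perp/\BZ f$ is generated
by $R-2s$. It embeds primitively in the $K3$ lattice. Let $S$ correspond to a
very general point of the associated period domain, which has dimension 17.
After applying reflections and a sign, we may assume $f$ is nef. Then $f$ is the
fiber class of a genus 1 fibration. See \cite{HuyK3} for these standard facts.
Since $f^\perp$ contains no class of square $-2$, all fibers are integral.

By Riemann-Roch, $s$ and $R$ are effective. We can write $s=s'+kf$ for a section
$s'$, and $s^2=-2$ forces $k=0$. Next, write $R=B+kf$, where $k\geq0$ and $B$ is
effective without fiber components. Then $B^2=-2-4k$. If $B$ were a sum of two
sections $s'+s''$, we would have
\[ (s'-s'')^2=-8-B^2=4k-6\,, \]
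while the squares of classes in $f^\perp$ are of the form $-(4n+10)j^2$. So $B$
is integral, $k=0$, and $R$ is a nonsingular rational curve.

The class $H=R+f$ is nef of square 2. There is no genus 1 pencil $e$ with
$e\cdot H=1$: either $e=f$ and $e\cdot H=2$, or $e\cdot f\geq2$. By
Saint-Donat \cite{SD}, $|H|$ is base point free and presents $S$ as the minimal
resolution of a double plane. The only curve orthogonal to $H$ is $R$. Hence,
$(S,R,f)$ arises as in Section \ref{sextics} from a sextic with a single node.

The subgroup of $\mathrm{GL}_3(\BC)$ which fixes $o$ has dimension 7 and acts on
the 1-nodal sextics in $W$ with finite stabilizers. By Lemmas \ref{theta} and
\ref{codim}, the surfaces with fewer than two good fibers depend upon at most
$25-2-7=16$ moduli. The very general surface $S$ is not among them.
\end{proof}

\subsection{The trees}
Let $S$ be as in Lemma \ref{Sn}, and let $\Gamma\subset X=S^{[2]}$ be the core.
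Let $z\in R$ be a ramification point of $\pi|_R$. The ruling $A_z$ meets $L$ at
one point and is disjoint from $E_1$ and $E_2$. By Lemmas \ref{tail} and
\ref{meet},
\[ \Gamma^+=\Gamma\cup A_z \]
is a rigid tree. Its class $R+2f$ is primitive of square 6. The cases
$q=\frac{11}{2}$ and $q=6$ of Theorem \ref{main} now follow from Proposition
\ref{smooth}.

Let $Z$ be $\Gamma$ or $\Gamma^+$. The class $[Z]+s$ is primitive, and
\[
(R+2f+s-A)^2=\tfrac{15}{2}+2n\,,\qquad (R+2f+s)^2=8+2n\,.
\]
As $n$ varies, all remaining values of $q$ occur. By Proposition \ref{smooth},
we need only find a rigid tree of genus 2 and class $[Z]+s$ on $X$ or on a small
deformation of $X$.

Let $x$ be the point $s\cap F_1$, and let $y=x+\tau_1$. Since $y\notin s$, we
have a ruling $Q=s\langle y\rangle$. The only subscheme parameterized by $Z$
which contains $y$ is
\[ p=\{x,y\}\in E_1\,. \]
So $Q\cap Z=\{p\}$, and $Q$ meets $E_1$ symplectically by Lemma \ref{meet}. If
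$x\notin R$, then $Z$ is nonsingular at $p$, and $Z\cup Q$ is the required tree
by Lemma \ref{tail}.

\subsection{The ruling through a node}
Suppose $x\in R$, so $p$ is the node $E_1\cap L$. We will smooth the node first
and attach the ruling afterwards. The classes $[Z]$, $s$, and $f$ are linearly
independent. Hence,
\[ B=\Def(X,[Z])\cap\Def(X,s) \]
is nonsingular and has a tangent vector along which $f$ does not remain of
Hodge type.

By Lemma \ref{ran}, $Z$ deforms to a family $\CZ\to B$. In suitable relative
coordinates at $p$, the family is given by
\[ x_1=x_2=0\,,\qquad uv=\epsilon(b)\,. \]
Along a tangent vector of $B$ killed by $d\epsilon$, the node persists to first
order. The component $E_1$ then deforms to first order, and its class $f$
remains of Hodge type. Therefore $d\epsilon\neq0$, and the total space $\CZ$ is
nonsingular at $p$.

Also by Lemma \ref{ran}, the deformations of $Q$ form a family which is smooth
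of relative dimension 2 over $B$. By \eqref{ev}, they sweep out a family of
nonsingular hypersurface germs $\CY=\{Y_b\}$ at $p$. The central germ $Y_0$ is
the germ of $s\times S$ at $(x,y)$. It is transverse to $E_1$, and it does not
contain $L$ since $s\neq R$. Hence,
\[ I=\CZ\cap\CY \]
is nonsingular of dimension $\dim B$ at $p$ and is finite over $B$ near $p$. We
can therefore choose a point $p'\in I$, arbitrarily close to $p$, at which
$I\to B$ is \'etale and whose image $b$ satisfies $\epsilon(b)\neq0$. The curve
$Z_b$ is nonsingular and transverse to $Y_b$ at $p'$. So $Z_b$ meets the ruling
$Q_b\subset Y_b$ through $p'$ symplectically.

We must check that $Q_b$ and $Z_b$ have no other common point. Outside a small
neighborhood of $p$, they are disjoint because $Q$ and $Z$ are. The plane
$T_pZ\subset T_xS\oplus T_yS$ projects isomorphically to $T_yS$, since $R$ and
$F_1$ are transverse at $y$. The line $T_pQ$ projects to 0. So
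$T_pQ\not\subset T_pZ$, and one of the functions $x_1,x_2$ restricts to a local
coordinate on $Q$. Near $p$, this function has only one zero on $Q_b$, and it
vanishes on $Z_b$. We conclude $Q_b\cap Z_b=\{p'\}$.

The tree $Z_b$ is rigid by semicontinuity. By Lemma \ref{tail}, $Z_b\cup Q_b$ is
a rigid tree of genus 2 and class $[Z]+s$. The proof of Theorem \ref{main} is
complete. \qed

\section{Proof of Theorem \ref{mult}}

\subsection{Overview}
All cases are obtained from a single $K3$ surface with two genus 1 fibrations.
The first fibration provides the core. The second provides a long chain of
rulings, to which further rulings are attached in order to reach the class
$m\beta$. Since $m>1$, we must also verify condition $(\dagger)$.

\subsection{The surface}
Consider a sextic whose only singularities are two nodes $o$ and $o'$. The
associated $K3$ surface $S$ has exceptional curves $R,R'$ and genus 1 fibrations
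$\pi,\pi'$ with fiber classes
\[ f=H-R\,,\qquad f'=H-R'\,. \]

\begin{lemma}\label{surface}
The sextic can be chosen with the following properties.
\begin{enumerate}
\item[\emph{(a)}] The fibration $\pi$ has two good fibers $F_1,F_2$.
\item[\emph{(b)}] There are fibers $C\cup\oC$ of $\pi$ and $D\cup\oD$ of $\pi'$
whose components are nonsingular rational curves of degree 1 with respect to
$H$. The curves $C,\oC$ have intersection number 1 with $R$ and 0 with $R'$.
The curves $D,\oD$ have intersection number 0 with $R$ and 1 with $R'$.
Moreover,
\[ C\cdot D=\oC\cdot\oD=0\,,\qquad C\cdot\oD=\oC\cdot D=1\,. \]
\item[\emph{(c)}] There is a nonsingular fiber $G$ of $\pi'$, disjoint from
$R\cup D\cup\oD$, with a group law for which
\[
G\cap R'=\{\pm\rho\}\,,\quad G\cap C=\{\gamma\}\,,\quad
G\cap\oC=\{-\gamma\}\,,\quad G\cap F_i=\{\pm y_i\}\,,
\]
and $\rho,\gamma,y_1,y_2\in G$ are linearly independent over $\BZ$.
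\item[\emph{(d)}] Translation by $\tau_i$ on $F_i$ sends $G\cap F_i$ to
$(D\cup\oD)\cap F_i$, and $y_1+\tau_1\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an elliptic curve $G$ and four linearly independent points
$\rho,\gamma,y_1,y_2$. Let $t$ be an even function of degree 2 on $G$ with poles
$\pm\rho$ and zeros $\pm\gamma$. Then $G$ has an equation $w^2=g(t)$, where $g$
is a quartic with distinct roots. The numbers
\[ t_0=0\,,\qquad t_1=t(y_1)\,,\qquad t_2=t(y_2) \]
are finite, distinct, and not roots of $g$.

Let $v(t)$ be a general quadratic polynomial with $v(t_i)^2=g(t_i)$ for $i=1,2$.
Let $u(x)$ be a general quadratic polynomial with $u(0)=v(0)$ and
$u(1)^2=g(0)$. We set
\[
T=t(t-t_1)(t-t_2)\,,\quad Y=x(x-1)\,,\quad
g_0=u^2\,,\quad g_i=b_iY^2+c_iY+g(t_i)\ \ (i=1,2)\,,
\]
with general constants $b_i,c_i$. Let $\Phi_0(t,x)$ be the polynomial of degree
at most 2 in $t$ with $\Phi_0(t_i,x)=g_i(x)$ for $i=0,1,2$. By our choices,
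\[ v^2-\Phi_0(t,0)=T\mu_0\,,\qquad g-\Phi_0(t,1)=T\mu_1 \]
for polynomials $\mu_0(t),\mu_1(t)$ of degree at most 1. For general constants
$e_0,e_1,e_2$, define
\[
\Phi=\Phi_0+T\big((1-x)\mu_0+x\mu_1\big)+TY\big(e_0+e_1t+e_2(2x-1)\big)\,.
\]
The restrictions of $\Phi$ to the five lines $TY=0$ are
\begin{equation}\label{five}
\Phi(0,x)=u^2\,,\quad \Phi(t_1,x)=g_1\,,\quad \Phi(t_2,x)=g_2\,,\quad
\Phi(t,0)=v^2\,,\quad \Phi(t,1)=g\,.
\end{equation}

The polynomial $\Phi$ has total degree 6 and degree 4 in each variable. So it
defines a sextic which is singular at the common point $o$ of the lines
$t=\text{const}$ and at the common point $o'$ of the lines $x=\text{const}$. The
tangent cones are given by the coefficients of $x^4$ and of $t^4$. These have
distinct roots for general $b_1,b_2$ and general $e_1$ respectively, so $o$ and
$o'$ are nodes. By Bertini, all other singular points lie on the five lines. By
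\eqref{five}, they can only be zeros of $u$ on $t=0$ or zeros of $v$ on $x=0$.
At each of these points, $TY$ has nonzero differential. So the sextic is
nonsingular there for general $e_0$.

For $i=1,2$, the coefficients \eqref{sextic} at $t_i$ are
\[ (a_2,a_3,a_4,a_5)=(b_i,\,-2b_i,\,b_i+c_i,\,-c_i)\,, \]
so $\Theta(t_i)=0$. Since $Y\cdot(2x-1)=2x^3-3x^2+x$, the derivative
$\Theta'(t_i)$ is an affine function of $e_2$ with slope
\[
T'(t_i)\Big(2\frac{\partial\Theta}{\partial a_3}
-3\frac{\partial\Theta}{\partial a_4}
+\frac{\partial\Theta}{\partial a_5}\Big)=-8b_ic_i\,T'(t_i)\neq0\,.
\]
Hence $t_1$ and $t_2$ are good roots, and (a) follows from Lemma \ref{theta}.

The lines $t=0$ and $x=0$ split in $S$ by \eqref{five}. The first passes through
$o$, is not tangent to a branch there, and avoids $o'$. The same holds for the
second with $o$ and $o'$ exchanged. They meet at a point off the sextic. After
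labelling the components, we obtain (b). The fiber of $\pi'$ over $x=1$ is $G$,
which gives (c), after possibly changing the sign of $\gamma$. Finally,
\[ (x,w)\mapsto(1-x,-w) \]
is a fixed point free involution of $F_i$ which exchanges the two points at
infinity. It is therefore translation by $\tau_i$. We obtain (d), after possibly
changing the sign of $y_1$.
\end{proof}

\subsection{The chain}\label{chain}
We fix $S$ as in Lemma \ref{surface}, with core $\Gamma\subset X=S^{[2]}$. Let
$K\geq1$. Define points of $G$ by
\[
z_j=y_1+2j\rho\quad(0\leq j\leq K)\,,\qquad
\lambda_j=y_1+(2j-1)\rho\quad(1\leq j\leq K)\,.
\]
Let $P_j\subset G^{[2]}$ be the pencil of divisors with sum $\lambda_j$. It
meets $R'\langle z_{j-1}\rangle$ at $\{\rho,z_{j-1}\}$ and
$R'\langle z_j\rangle$ at $\{-\rho,z_j\}$. We obtain a chain of rulings
\begin{equation}\label{spine}
R'\langle z_0\rangle\,,\ P_1\,,\ R'\langle z_1\rangle\,,\ P_2\,,\ \ldots\,,\
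P_K\,,\ R'\langle z_K\rangle\,.
\end{equation}

The points $z_j$ and $\lambda_j\pm\gamma$ are called {\em sites}. By linear
independence, the sites are distinct, and none equals $\pm\rho$ or $\pm\gamma$.
In particular, no site lies on $R,R',C,\oC,D$, or $\oD$. To each site $z$, we
assign a curve $T_z\subset S$ from the following list:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
z & \text{default} & \text{alternatives}\\ \hline
z_0 & R'\cup D\cup\oC\cup R & R'\cup D\cup\oC\\
z_K & R'\cup\oD\cup C\cup R & R'\cup\oD\cup C\\
z_j\,,\ 0<j<K & R' & R'\cup D\,,\quad R'\cup\oD\cup C\\
\lambda_j-\gamma & \emptyset & C\,,\quad C\cup R\,,\quad C\cup\oD\\
\lambda_j+\gamma & \emptyset & \oC
\end{array}
\]
By Lemma \ref{surface}(b), consecutive components of $T_z$ meet transversally at
one point, and all other pairs of components are disjoint. We also choose a
subset $J$ of the $4K$ points $a\in G$ satisfying
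$2a\in\{\lambda_1,\ldots,\lambda_K\}$. Let $\Gamma^*$ be $\Gamma$ or
$\Gamma^+$, and define
\begin{equation}\label{Z}
Z=\Gamma^*\ \cup\ \bigcup_{j=1}^KP_j\ \cup\ \bigcup_zT_z\langle z\rangle\
\cup\ \bigcup_{a\in J}A_a\,.
\end{equation}

\begin{prop}\label{Zrigid}
The curve $Z$ is a rigid tree of arithmetic genus 2.
\end{prop}

\begin{proof}
We determine all intersections among the pieces of \eqref{Z}.
\begin{enumerate}
\item[$\bullet$] For distinct sites $z$ and $z'$, the curves
$T_z\langle z\rangle$ and $T_{z'}\langle z'\rangle$ are disjoint since
$z'\notin T_z$. They are also disjoint from $\Delta$.
\item[$\bullet$] The pencils $P_j$ are pairwise disjoint. The curve $A_a$ meets
only the pencil with $\lambda_j=2a$, at one point.
\item[$\bullet$] A point of $T_z\langle z\rangle\cap P_j$ has the form
$\{x,z\}$, where $x\in\{\pm\rho,\pm\gamma\}$ and $x+z=\lambda_j$. By linear
independence, the only such points are the nodes of \eqref{spine} and the points
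$\{\pm\gamma,\lambda_j\mp\gamma\}$.
\item[$\bullet$] Every subscheme parameterized by a piece other than $\Gamma^*$
meets $G$. The subschemes parameterized by $L$, and by the extra ruling of
$\Gamma^+$, are supported on $R$ and do not meet $G$. By Lemma
\ref{surface}(d), the curves $E_i$ are disjoint from $G^{[2]}$, and they are
disjoint from $\Delta$. The only site on $F_1\cup F_2$ is $z_0=y_1$. So
$\Gamma^*$ meets the rest of $Z$ only at
\[ \{y_1+\tau_1,\,y_1\}\in E_1\cap D\langle z_0\rangle\,. \]
\end{enumerate}
No point lies on three components. Indeed, the nodes of $T_z$ lie on
$R\cup D\cup\oD$ and so are not on $G$, and $y_1+\tau_1$ lies on no component of
$T_{z_0}$ except $D$. Hence, $Z$ is a tree built from $\Gamma$ by attaching one
ruling at a time. Each ruling meets the preceding curve symplectically by Lemma
\ref{meet}. The claim follows from Proposition \ref{core} and Lemma \ref{tail}.
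\end{proof}

\subsection{The classes}\label{classes}
One period of the chain \eqref{spine} has class
\[ \varphi=R'+(f'-2A)=H-2A\,,\qquad (\varphi,\varphi)=0\,,\qquad (\varphi,A)=1\,. \]
Let $\alpha$ be the total number of components of $Z$ of class $A$. If all
$T_z$ take the default values, then
\begin{align*}
[Z]&=(R+2f-A)+(K\varphi+R')+(f+f'+2R)+\alpha A\\
&=(K+4)\,\varphi+(7+\alpha)\,A\,.
\end{align*}

For $\eta\in\Pic(S)$, the class $\beta=k\varphi+eA+\eta$ has square
\[ q=2k\,(e+\eta\cdot H)-\tfrac12e^2+\eta^2\,. \]
Every value of $q$ appears in the following table:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\text{case} & e & \eta & k & q\\ \hline
1 & 1 & 0 & k\geq1 & 2k-\frac12\\
2 & 2 & 0 & k=1 & 2\\
3 & 2 & C & k=2 & 8\\
4 & 2 & C+D & k\geq2 & 8k-6\\
5 & 2 & C+\oD & k\geq1 & 8k-4\\
6 & 2 & C+\oC & k\geq1 & 8k-2\\
7 & 2 & 2C+R & k\geq3 & 8k-8
\end{array}
\]
The class $\beta$ is always primitive. In cases 1 and 2, it equals
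$kH+(1-2k)A$ and $H$. In the remaining cases, $\beta$ pairs to 1 with a class of
$\Pic(S)$: with $R$ in cases 3--5, with $D-C$ in case 6, and with $2D-C-\oD$ in
case 7.

Let $m\geq9$. We take $\Gamma^*=\Gamma^+$ in case 1 and $\Gamma^*=\Gamma$ in
cases 2--7. If $q\neq6$, we set
\[ K=mk-4\,,\qquad \alpha=em-7\,. \]
The default tree then has class $m\beta-m\eta$. We add $m\eta$ by choosing
alternatives as follows.
\begin{enumerate}
\item[$\bullet$] Case 3. Add $C$ at $m$ of the sites $\lambda_j-\gamma$.
\item[$\bullet$] Case 4. Add $C$ at $m$ of the sites $\lambda_j-\gamma$, and add
$D$ at $m$ of the sites $z_j$ with $0<j<K$.
\item[$\bullet$] Case 5. Add $C\cup\oD$ at $m$ of the $2K-1$ sites
$\lambda_j-\gamma$ and $z_1,\ldots,z_{K-1}$.
\item[$\bullet$] Case 6 with $k\geq2$. Add $C$ at $m$ of the sites
$\lambda_j-\gamma$, and add $\oC$ at $m$ of the sites $\lambda_j+\gamma$.
\item[$\bullet$] Case 7. Add $C$ at $m$ of the sites $\lambda_j-\gamma$, and add
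$C\cup R$ at $m$ others.
\end{enumerate}
There are enough sites: $K-1\geq m$ if $k\geq2$, $K\geq2m$ if $k\geq3$, and
$2K-1\geq2m-9\geq m$ always.

If $q=6$, then $\beta=2H-R$. We set $K=m-2$ and $\alpha=2m-3$. We omit $R$ from
$T_{z_0}$ and $T_{z_K}$, and we place $C$ and $\oC$ at all of the sites
$\lambda_j-\gamma$ and $\lambda_j+\gamma$. The class is
\[ (m+2)\,\varphi+(2m+4)A-2R+(m-2)(H-R)=m\beta\,. \]

The subset $J$ is constrained only by its size, which is $\alpha-1$ in case 1
and $\alpha$ otherwise. The number of choices of $J$ is
\[
\binom{4K}{m-8}\,,\qquad\binom{4K}{2m-7}\,,\qquad\text{or}\qquad
\binom{4m-8}{2m-3}\,,
\]
where $K\geq m-4$. Each is at least $\binom{4m-16}{m-8}$. By Proposition
\ref{Zrigid}, we have constructed at least that many distinct rigid trees of
class $m\beta$.

\subsection{Smoothing}
We verify $(\dagger)$ for these trees. There are three types of nodes.

\vspace{5pt}
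\noindent$\bullet$ {\em The two nodes on $E_1$.}
The sides which contain $L$ have classes $H$ and $2H-R$ in case 1. These are
primitive with integral square, while $q\notin\BZ$. In cases 2--7, the classes
are $H-A$ and $2H-R-A$. These are primitive with nonintegral square, while
$q\in\BZ$. Since proportional primitive classes have the same square, none is
proportional to $\beta$.

\vspace{5pt}
\noindent$\bullet$ {\em The nodes of the chain \eqref{spine} and the node
$D\langle z_0\rangle\cap R'\langle z_0\rangle$.}
The classes $H,R,R',C,D$ are linearly independent. Indeed, $C-\oC$ and $D-\oD$
are orthogonal to the mutually orthogonal classes $H,R,R'$, and their Gram
matrix has determinant $(-8)^2-(-2)^2\neq0$. Modulo the span of $H,R',A$, we
can therefore use $R,C,D$ as a basis, with
\[ \oC\equiv-R-C\,,\qquad\oD\equiv-D\,,\qquad [P_j]\equiv0\,. \]
Consider the side which contains $T_{z_K}\langle z_K\rangle$. Its class is
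congruent to the sum of $[T_{z_K}]$ and some of the curves added in Section
\ref{classes}. In cases 1--5, the coefficient of $R$ vanishes for $\beta$ and
for all added curves, but equals 1 for $T_{z_K}$. In cases 6 and 7, the
coefficient of $D$ vanishes for $\beta$ and for all added curves, but equals
$-1$ for $T_{z_K}$. So the class of the side is not proportional to $\beta$.

\vspace{5pt}
\noindent$\bullet$ {\em All other nodes.}
One side is $E_2$, a ruling of class $A$, or a connected subcurve of some
$T_z\langle z\rangle$. The square of its class is $0$, $-\frac12$, or $-2$,
while $q>0$.

\vspace{5pt}
Theorem \ref{mult} now follows from Proposition \ref{smooth}. \qed

\section{Open problems}\label{future}

\subsection{Enumerativity}
The proof of Lemma \ref{codim} shows that all 9 roots of $\Theta$ are good for a
general 1-nodal sextic. Propositions \ref{smooth} and \ref{core} then yield
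$\binom92=36$ nonsingular rigid curves of genus 2 in the minimal class of a
general Debarre-Voisin fourfold. The number predicted in \cite{COT} is 3465.
Whether every genus 2 curve in the minimal class of a general member of $\CM_q$
is nonsingular and rigid remains open. A positive answer would be the analogue
for fourfolds of Chen's theorem \cite{Chen2} that rational curves in the
primitive class of a general $K3$ surface are nodal.

\subsection{Small classes}
For $q=\frac32$, the minimal class has degree 3 in the Pl\"ucker embedding and
so contains no curve of genus 2. For $q=2,\frac72,4$, the table of \cite{COT}
predicts the absence of rigid curves in the minimal class, which we have not
proven. The classes $m\beta$ with $2\leq m\leq8$ are not covered by Theorem
\ref{mult}. The bound $m\geq9$ reflects only the size of the part of the tree
which joins the core to the chain.

\subsection{Generalized Kummer fourfolds}
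Lemmas \ref{node}, \ref{tail}, and \ref{ran} hold for every hyperk\"ahler
fourfold. To extend our results to fourfolds of generalized Kummer type, the
first requirement is a replacement for the core.

\end{document}
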